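# The Price of Avoiding False Positives in Non-Adaptive Group Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a constant fraction $p$ of the items is defective, non-adaptive group testing can save tests only by making errors. We study the best trade-off between the number of tests, the false-positive rate (FPR) and the false-negative rate (FNR). Our main result gives the optimal rate as $p\to0$ for every target FPR down to zero. It covers all decoders, and all designs in which no two tests share more than $1/(p\log^6(1/p))$ items. The rate changes on the scale $\mathrm{FPR}=\exp(-\beta\log^2(1/p))$: it is $1$ for $\beta\le\frac12\log 2$, then decreases along an explicit curve, and is $\log 2$ from $\beta\approx0.746$ onward. For this class of designs, this proves the conjecture of Tan, Tan and Scarlett that $\log 2$ is the best rate without false positives. For arbitrary designs, we determine the minimum of $\mathrm{FPR}+\mathrm{FNR}$ at every prevalence, and show that doubly-regular designs attain the whole optimal FPR–FNR curve up to a factor $1+o(1)$ at rates below $\log 2$. Finally, we show that under a test-size constraint, designs with large overlaps can strictly beat all designs with small overlaps.

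## I. Introduction

Group testing aims to find the defective items in a population using pooled tests, each of which reports whether its pool contains a defective [2]. At constant prevalence, exact non-adaptive recovery needs essentially one test per item [3], [4]. The relevant question is therefore how many tests are needed for given error rates.

Tan, Tan and Scarlett [1] showed that a doubly-regular design with the Definite Defectives (DD) decoder makes no false positives, and attains a vanishing FNR at a rate approaching $\log 2$ bits per test as $p\to0$. They raised three questions:

- Is $\log 2$ the best rate without false positives? They expected that it is.
- What converse bounds hold in the linear regime?
- What does the full trade-off between FPR and FNR look like?

The first question is delicate because rate $1$ is achievable if false positives are only required to be unlikely [11]. A converse must therefore separate a very small FPR from a zero FPR. We locate the scale at which this separation occurs and compute the optimal rate across it.

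### A. Problem Setup

Each of the items $1,\dots,n$ is defective independently with probability $p$, and $\mathcal K$ is the defective set. A design consists of $T$ non-empty subsets of the items, called tests. A test is positive if it meets $\mathcal K$. A decoder, possibly randomized, maps the outcomes to an estimate $\widehat{\mathcal K}$, and
$$\mathrm{FPR}=\frac1n\sum_i\mathbb P[i\in\widehat{\mathcal K}\mid i\notin\mathcal K],\qquad \mathrm{FNR}=\frac1n\sum_i\mathbb P[i\notin\widehat{\mathcal K}\mid i\in\mathcal K].$$
The *rate* is $nh(p)/(T\log2)$, where $h$ is the binary entropy in nats. We use the i.i.d. prior, whereas [1] fixes $|\mathcal K|$. Corollary 1 transfers the converse for DD to that prior.

We use the following terms.

- An item is *possibly defective* (PD) if it lies in no negative test. The COMP decoder outputs all PD items.
- The DD decoder [5] outputs each item that is the only PD item in some test.
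- A test is *private* to $i$ if $i$ is its only defective item.
- An item is *masked* if each of its tests contains a defective other than itself.

If a PD item is not output by DD, then the other PD items alone produce the observed outcomes. Hence DD is the best decoder with $\mathrm{FPR}=0$.

**Notation.** Logarithms are natural. We write $q=1-p$, $L=\log(1/p)$ and $\hat p=-\log q$. Asymptotic notation refers to $p\to0$ unless stated otherwise.

**Definition 1.** A design has *low overlap* if any two of its tests share at most $1/(pL^6)$ items.

Informative tests contain about $1/p$ items, so this allows two tests to share an inverse-polylogarithmic fraction of their items. For fixed small $p$ and large $n$, the Bernoulli, near-constant tests-per-item and doubly-regular designs have low overlap with high probability. The definition does not restrict test sizes or the number of tests per item, and it permits short cycles.

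### B. Related Work

*1) Approximate recovery.* For sub-linear sparsity, rate $1$ is achievable with two-sided errors [10]. McMorrow and Scarlett [11] showed that rate $1$ also suffices to output a near-complete subset of $\mathcal K$ with high probability. Their guarantee is probabilistic, so it does not give $\mathrm{FPR}=0$.

*2) Limits of DD.* Converses for DD were known for particular random ensembles [6], [8]. For exact recovery of $k=n^\theta$ defectives, every design needs $(1-o(1))k\log k/\log^22$ tests [9]. This matches DD only for $\theta\ge\frac12$ [1], [7]. The closely related problem of improving the counting bound for almost disjunctive codes was posed by D'yachkov *et al.* [12].

*3) Masking bounds.* Mézard and Toninelli [13], Mézard, Tarzia and Toninelli [14], and Aldridge [15] studied two-stage testing through the expected number of masked items, bounded by a correlation inequality. This settles the case $\mathrm{FNR}=0$ [1]. It does not settle $\mathrm{FPR}=0$, because a large expected number of non-defective PD items may come from rare events that affect few defectives.

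### C. Contributions

- **Optimal rate for every FPR.** We prove matching bounds for low-overlap designs (Theorem 1). The main tool is a comparison between the outcomes of such a design and independent outcomes.
- **Arbitrary designs.** We determine the minimum of $\mathrm{FPR}+\mathrm{FNR}$ for every $p$ (Theorem 2), and the asymptotic FPR–FNR curve below rate $\log2$ (Theorem 3).
- **Role of the overlap condition.** We show that the size-constrained version of our converse fails without it (Theorem 4).

We do not prove the conjecture of [1] for designs with large overlaps. That case remains open.

## II. Main Results

### A. The Optimal Rate for Every False-Positive Rate

For $\nu>0$ and $\beta\in(0,\infty]$, define
$$H(\nu)=h(e^{-\nu}),\qquad U(\nu)=\nu e^{-\nu},\qquad V(\nu)=-\nu\log(1-e^{-\nu}),\qquad \Phi(\nu)=\sqrt{U(\nu)V(\nu)/\beta},$$
and
$$C(\beta)=\max_{\nu>0}\ \min\Big\{H(\nu),\ \max\{V(\nu),\Phi(\nu)\}\Big\}.\tag{1}$$
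The case $\beta=\infty$ stands for $\mathrm{FPR}=0$, and then $\Phi=0$.

**Theorem 1.** *Fix $\beta\in(0,\infty]$, $\delta\in(0,1)$ and $\epsilon>0$, and consider the requirements $\mathrm{FPR}\le e^{-\beta L^2}$ and $\mathrm{FNR}\le\delta$. The following hold for all sufficiently small $p$.*

*(i) For every $n$, every low-overlap design and decoder meeting the requirements satisfy*
$$T\ge(1-\epsilon)\frac{(1-\delta)\,npL}{C(\beta)}.$$
*If $\beta\le\frac12\log2$, this holds for every design.*

*(ii) For all large $n$, some low-overlap design and decoder meet the requirements with*
$$T\le(1+\epsilon)\frac{(1-\delta)\,npL}{C(\beta)}.$$

The proof is in Sections III-B and IV-B to IV-E. As $\delta\to0$, the optimal rate is $C(\beta)/\log2$. Since $\max V=V(\log2)=\log^22$ and $\max UV\approx0.1722$, it takes the following values.

| $\beta$ | $\le0.346$ | $0.4$ | $0.5$ | $0.6$ | $0.7$ | $\ge0.747$ |
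|---|---|---|---|---|---|---|
| Optimal rate | $1$ | $0.947$ | $0.847$ | $0.773$ | $0.716$ | $\log2$ |

To interpret (1), suppose that $T=cnpL$ and that each test contains $\nu$ defectives on average.

- The condition $cH(\nu)\ge1$ is the counting bound.
- An item is masked with probability about $p^{cV(\nu)}$, so DD works when $cV(\nu)>1$.
- Otherwise, a defective can be replaced by one non-defective PD item in each of its roughly $cU(\nu)L$ private tests. Each replacement multiplies the posterior weight by about $p^{cV(\nu)}$. The resulting doubt is $\exp(-c^2U(\nu)V(\nu)L^2)$, which gives the condition $c\Phi(\nu)\ge1$.

**Corollary 1.** *(a) Among low-overlap designs, the best rate with $\mathrm{FPR}=0$ and $\mathrm{FNR}\to0$ as $p\to0$ is $\log2$.*

*(b) Let $\mathcal K$ be a uniformly random set of size $k$, where $k\to\infty$ and $k/n\to0$. Suppose that any two tests share at most $(n/k)/\log^6(n/k)$ items. If DD has $\mathrm{FNR}\to0$, then $T\ge(1-o(1))k\log(n/k)/\log^22$.*

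Together with the converse of [9], part (b) shows that the exact-recovery threshold $\max\{\theta,1-\theta\}k\log n/\log^22$ of [1], [7] is optimal for DD among these designs for every $\theta\in(0,1)$.

### B. Arbitrary Designs

A *profile* is a finite, possibly empty, list $w=(w_1,\dots,w_r)$ of positive integers. Set
$$t(w)=\sum_j\frac1{w_j},\qquad f(w)=\prod_j(1-q^{w_j-1}).$$
Let $F_p(t)$ be the infimum of $\mathbb E f(w)$ over finitely supported random profiles with $\mathbb E\,t(w)\le t$.

**Theorem 2.** *Let $p\in(0,1)$ and $t\in[0,1]$. Every design with $T\le tn$ and every decoder satisfy*
$$\mathrm{FPR}+\mathrm{FNR}\ge F_p(t).$$
*As $n\to\infty$, COMP approaches this bound on suitable designs.*

*If $p\ge\frac12$, then $F_p(t)=1-t$, and individual testing approaches every point of the line $\mathrm{FPR}+\mathrm{FNR}=1-t$. If $p<\frac12$, then $F_p(t)<1-t$ for $0<t<1$.*

The underlying bound on the masking probability, and its tightness without short cycles, go back to [13], [14]. Theorem 2 adds the observation that it is the exact optimum of a two-sided criterion over all decoders.

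**Theorem 3.** *Fix $\epsilon>0$, and let $p\to0$ and $t\to0$ with $t\ge(1+\epsilon)pL/\log^22$. Then*
$$F_p(t)=(1+o(1))\,e^{-t(\log^22)/p}.$$
*Moreover, for large $n$ there is a low-overlap doubly-regular design with $T\le tn$ on which, for every $\alpha\in[0,1]$, some decoder attains*
$$\mathrm{FPR}\le\alpha(1+o(1))F_p(t),\qquad \mathrm{FNR}\le(1-\alpha)(1+o(1))F_p(t).$$

Thus, in this range, no design and decoder improve on doubly-regular testing by even a constant factor in the error rates.

### C. Size-Constrained Tests

**Theorem 4.** *There are constants $\nu\in(0,\log2)$ and $c<1/V(\nu)$ with the following property. Restrict every test to at most $\nu/p$ items, require $\mathrm{FPR}=0$ and $\mathrm{FNR}\to0$, and let $p\to0$ after $n\to\infty$. Then every low-overlap design needs $T\ge(1-o(1))npL/V(\nu)$, but some design succeeds with $T\le cnpL$.*

A proof of the conjecture for all designs would therefore have to use the fact that the optimal tests are large.

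## III. Achievability Analysis

### A. Grids and Doubly-Regular Designs (Theorems 2 and 3)

**Theorem 2.** Given a profile $w$, arrange the items in a $w_1\times\dots\times w_r$ grid and test every axis-parallel line. This uses $t(w)$ tests per item. The lines through an item are otherwise disjoint, so COMP has $\mathrm{FPR}=f(w)$ and $\mathrm{FNR}=0$. Disjoint unions of grids approximate any mixture of profiles, and so approach $F_p(t)$.

For the line $\mathrm{FPR}+\mathrm{FNR}=1-t$, test $\lfloor tn\rfloor$ items individually and declare each other item defective with a fixed probability. For $p<\frac12$, the profile $(2)$ gives $F_p(\frac12)\le p<\frac12$. Convexity then gives $F_p(t)<1-t$ on $(0,1)$.

**Theorem 3.** Let $r=\lfloor t(\log2)/p\rfloor$ and $s=\lceil r/t\rceil$. Use $r$ independent random partitions of the items into tests of size $s$, as in [1], [16]. As $n\to\infty$, with high probability any two tests share at most two items, and all but $o(n)$ items have a tree neighborhood of depth four. Fix such a design.

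Put $x=q^{s-1}$. The calculation on a tree [14] gives, in the limit $n\to\infty$,
$$\mathrm{FPR}_{\rm COMP}=M:=(1-x)^r,\qquad \mathrm{FNR}_{\rm DD}=\Big(1-x\big(1-(1-x)^{r-1}\big)^{s-1}\Big)^r.$$
Let $z=\hat p(s-1)=\log2+O(1/r+p)$. Since $V'(\log2)=0$ and $s-1<r/t$,
$$\log\frac1M=\frac{rV(z)}z\ge\frac t{\hat p}\big(\log^22-O(r^{-2}+p^2)\big)=\frac{t\log^22}p-o(1).$$
The lower bound on $t$ now gives $rsM=O(Lp^\epsilon)$. As $x\to\frac12$, we obtain $\mathrm{FNR}_{\rm DD}\le Me^{O(rsM)}=(1+o(1))M$.

The required decoder outputs the DD items, together with each other PD item with probability $\alpha$. The matching lower bound on $F_p(t)$ is proved in Section IV-A.

### B. Rates Above $\log2$ (Theorem 1(ii))

Fix $c>1/C(\beta)$. It suffices to attain $\mathrm{FPR}\le e^{-\beta L^2}$ and $\mathrm{FNR}=o(1)$ with $(c+o(1))pL$ tests per item. Indeed, we can then test a fraction slightly above $1-\delta$ of the items and declare the rest non-defective.

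If $c>1/\log^22$, DD suffices by Section III-A. Otherwise, (1) provides $\nu$ such that
$$cH(\nu)>1,\qquad c^2U(\nu)V(\nu)>\beta,\qquad \gamma:=cV(\nu)\le1.$$
Choose $\kappa\in(0,\gamma)$ with $\kappa cU(\nu)>\beta$.

**Design and decoder.** Let $k=\lceil p^{-\kappa}\rceil$. We use disjoint copies of one block with $N=\lceil k/p\rceil$ items and $T_0=\lceil ckL\rceil$ tests. Each item picks $r=\lceil\nu cL\rceil$ tests uniformly with replacement. The overlap of two tests is binomial with mean $O(p^{\kappa-1})$, so a Chernoff bound and a union bound show that the block has low overlap with probability $1-o(1)$.

The decoder declares $i$ defective if the posterior odds of $i\notin\mathcal K$ against $i\in\mathcal K$ are at most $e^{-\beta L^2}$. This guarantees $\mathrm{FPR}\le(p/q)e^{-\beta L^2}$. It remains to bound the FNR on average over the design. Fix $i$ and condition on $i\in\mathcal K$.

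**Step 1: Typical behavior of the defectives.** There is a constant $\eta>0$ such that, with probability $1-o(1)$, we have $|\mathcal K|=(1+o(1))k$ and the following hold.

(G1) For every $A\subseteq\mathcal K$, with $\mu=|A|/|\mathcal K|$, the number of tests missing $\mathcal K\setminus A$ is $(e^{-\nu(1-\mu)}+o(1))T_0$.

(G2) Item $i$ has at least $(e^{-\nu}-o(1))r$ private tests.

(G3) Every defective has at least $\eta r$ private tests.

For (G1), the bounded-differences inequality bounds the probability of a deviation $L^{-1/3}T_0$ by $e^{-\Omega(kL^{1/3})}$. This survives a union bound over the $2^{|\mathcal K|}$ sets $A$.

For (G2) and (G3), expose the other defectives first. Except with the probability just stated, the number of picks landing in uncovered tests is $\mathrm{Bin}(r,e^{-\nu}+o(1))$. This variable concentrates, and it is below $2\eta r$ with probability at most $p^{\gamma-g(\eta)+o(1)}$, where $g(\eta)\to0$ as $\eta\to0$. An item repeats $\Omega(r)$ of its own picks with probability $e^{-\Omega(L^2)}$. Since $\kappa<\gamma$, a union bound gives (G3) for small $\eta$.

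We now condition on $\mathcal K$ and its picks, satisfying these properties.

**Step 2: Competing explanations.** The posterior odds against $i$ are at most
$$W=\sum_{A\subseteq\mathcal K,\ i\in A}\ \sum_{B\cap\mathcal K=\emptyset}(p/q)^{|B|-|A|}\,\mathbf 1\{(\mathcal K\setminus A)\cup B\text{ gives the same outcomes}\}.$$
Fix $A$ with $|A|=m$, and let $D$ be the number of positive tests missing $\mathcal K\setminus A$. Private tests of different items are distinct, so
$$\max\{m\eta r,\ (e^{-\nu}-o(1))r+(m-1)\eta r\}\le D\le mr.$$

Let $y$ be the fraction of positive tests. A set $B$ of size $b$ consists of PD items with probability $y^{rb}$. Given this, it covers the $D$ tests with probability at most $(br/(yT_0))^D$. Therefore the expectation of $\sum_B(p/q)^{|B|}\mathbf 1\{\cdot\}$ is at most
$$\sum_{b\ge0}\frac{\Lambda^b}{b!}\min\{1,(C_0b/k)^D\},\tag{2}$$
where $C_0$ is a constant and $\Lambda=N(p/q)y^r=kp^{\gamma+o(1)}=o(1)$.

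**Step 3: Summing over $A$.** The number of sets of size $m$, multiplied by $(q/p)^m$, is at most $p^{-2m}$. Choose a constant $\epsilon_1>0$ with $(C_0\epsilon_1)^{\eta r}\le p^4$, and put $\epsilon_2=\gamma\epsilon_1/5$. We consider three ranges.

- *$m\le L^2$.* Dobiński's formula gives $\sum_bb^D/b!\le eD^D$, so (2) is at most $\exp(-(\kappa-o(1))LD)$. The total contribution to $\mathbb EW$ is at most $\exp(-(\kappa cU(\nu)-o(1))L^2)$.

- *$L^2<m\le\epsilon_2k$.* The terms of (2) with $b\le\epsilon_1k$ sum to at most $ep^{4m}$. The remaining terms sum to at most $p^{(\gamma-o(1))\epsilon_1k}\le p^{4m}$. The total contribution is at most $e^{-L^3}$.

- *$m>\epsilon_2k$.* Here we use a different bound. Let $Q$ be the number of tests missing $\mathcal K\setminus A$. By symmetry, any given $B$ hits exactly the required $D$ of these tests with probability at most $1/\binom QD$. By (G1),
$$\log\binom QD=T_0\big(e^{-\nu(1-\mu)}h(e^{-\nu\mu})+o(1)\big)\ge T_0(\mu H(\nu)-o(1)).$$
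The inequality holds because $\mu\mapsto e^{\nu\mu}h(e^{-\nu\mu})$ vanishes at $0$ and is concave. Its derivative is $\nu x\log\frac x{x-1}$ with $x=e^{\nu\mu}$, which decreases in $x$. Since $\sum_B(p/q)^{|B|}=e^{O(k)}$ and $cH(\nu)>1$, the total contribution is $e^{-\Omega(kL)}$.

Thus $\mathbb EW=o(e^{-\beta L^2})$, and Markov's inequality shows that $i$ is declared defective with probability $1-o(1)$. Some fixed low-overlap block therefore has $\mathrm{FNR}=o(1)$. ∎

### C. A Design with Large Overlaps (Theorem 4, Achievability)

Let $g(x)=x\,h(1/x)$, and let $N_0$ have the law of $1+\mathrm{Poisson}(2)$. Summing the series gives $\mathbb Eg(N_0)=1.6696\ldots<1+\log2-0.02$. For integers $w<m$, put
$$\nu=\frac{2w}m,\qquad \chi=\frac1w\log\binom mw-\mathbb Eg(N_0).$$
By Stirling's formula, $\chi\ge\log(1/\nu)+0.01$ once $w$ is large and $\nu$ is small. Also $V(\nu)/\nu\le\log(1/\nu)+\nu$. We may therefore fix $w$ and $m$ with $\nu<\log 2$ and $\nu\chi>V(\nu)$.

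**Design.** Partition the items into *groups* of size $\lfloor1/(p\sqrt L)\rfloor$, and test each group. Then perform $S=\lceil(1+\epsilon)L/(w\chi)\rceil$ independent rounds. In each round:

- The groups are partitioned at random into *slots* of $\lfloor2\sqrt L\rfloor-1$ groups.
- Each slot receives $m$ tests.
- Each item joins a uniformly random set of $w$ tests of its slot.

Delete any test with more than $\nu/p$ items. A given test is deleted with probability $e^{-\Omega(1/(pL))}$. The number of tests is at most $(1+\epsilon+o(1))npL/(\nu\chi)$.

**Analysis.** Condition on $i$ being defective. With probability $1-o(1)$, it is the only defective in its group, and no test in its slots is deleted. As $n\to\infty$, the numbers $N_1,\dots,N_S$ of defectives in its slots become independent. As $p\to0$, each converges in law to $N_0$, with bounded second moments.

The slot of round $s$ has at most $N_sw$ positive tests, and $\binom{N_sw}w\le e^{wg(N_s)}$. By the law of large numbers, with probability $1-o(1)$ the defectives are placed so that each other member of the group is PD with conditional probability at most
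$$\prod_{s=1}^S\binom{N_sw}w\Big/\binom mw\le e^{-Sw(\chi-o(1))}\le p^{1+\epsilon-o(1)}.$$
The group has fewer than $1/p$ members, so with probability $1-o(1)$ DD identifies $i$ through the group test. Taking $\epsilon$ small gives $c<1/V(\nu)$. ∎

## IV. Converse Analysis

### A. Masking (Theorems 2 and 3)

Whether $i$ is masked depends only on the other items. When it is masked, the outcomes do not depend on its status. Hence
$$\mathbb P[i\in\widehat{\mathcal K}\mid i\notin\mathcal K]+\mathbb P[i\notin\widehat{\mathcal K}\mid i\in\mathcal K]\ge\mathbb P[i\text{ is masked}]\ge f(w^{(i)}),$$
where $w^{(i)}$ lists the sizes of the tests containing $i$. The last step is Harris's inequality [17], used as in [13], [15]. Since $\sum_it(w^{(i)})=T$, averaging over $i$ proves the bound in Theorem 2.

If $p\ge\frac12$, then $q^{w_j-1}\le1/w_j$. So $f(w)\ge1-t(w)$, and $F_p(t)=1-t$.

For Theorem 3, let $\Gamma=\max_{w\ge2}\{-w\log(1-q^{w-1})\}$. With $z=\hat p(w-1)$, the maximand is $V(z)/\hat p-\log(1-e^{-z})$, so $\Gamma=(\log^22)/p+O(1)$.

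A profile with no entry equal to $1$ has $f(w)\ge e^{-\Gamma t(w)}$. Any other profile has $t(w)\ge1$. Since $\Gamma(1-t)\ge1$, in both cases $f(w)$ lies above the tangent line:
$$f(w)\ge e^{-\Gamma t}\big(1-\Gamma(t(w)-t)\big).$$
Averaging gives $F_p(t)\ge e^{-\Gamma t}=(1-o(1))e^{-t(\log^22)/p}$. ∎

### B. Comparison with Independent Outcomes

We now turn to Theorem 1(i). All estimates below are uniform in $n$ and in the design.

Define the *load* of a test $b$ as $\nu_b=\hat p|b|$, so that $b$ is negative with probability $e^{-\nu_b}$. For a set $\mathcal B$ of tests, write $\nu(\mathcal B)=\sum_{b\in\mathcal B}\nu_b$. Call $b$ *small* if $\nu_b\le10L$, and *large* otherwise.

**Lemma 1.** *Fix $\xi,\epsilon_0\in(0,\frac12)$. In a low-overlap design, let $a$ be a test, and let $\mathcal T$ be a set of other tests with loads in $[\xi/L,10L]$ and $\nu(\mathcal T)\le p^{-2}$. Let $\mathcal F$ be a family of subsets of $\mathcal T$, each of size at most $r=10L^2/\xi$.*

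*Let $Y\subseteq\mathcal T$ consist of the tests containing a defective outside $a$. Let $Y'\subseteq\mathcal T$ contain each $b$ independently with probability $1-e^{-(1-\epsilon_0)\nu_b}$. Then, for small $p$,*
$$\mathbb P[Y\text{ contains no member of }\mathcal F]\le\mathbb P[Y'\text{ contains no member of }\mathcal F]+p^8.$$

*Proof.* For $s\in[0,1]$, consider a Poisson configuration $\omega$ with two kinds of points.

- Each item $j\notin a$ has intensity $s\hat p$, and covers all of its tests.
- Each test $b\in\mathcal T$ has intensity $(1-s)(1-\epsilon_0)\nu_b$, and covers only $b$.

Let $\mathcal E$ be the decreasing event that no member of $\mathcal F$ is fully covered, and let $\varphi(s)=\mathbb P[\mathcal E]$. We must show that $\varphi(1)\le\varphi(0)+p^8$.

For $\omega\in\mathcal E$, call a possible new point *fatal* if adding it destroys $\mathcal E$. Let $\mathcal P$ be the set of fatal tests, and let $K$ be $\hat p$ times the number of fatal items. Differentiating the Poisson probabilities gives
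$$\varphi'(s)=\mathbb E\big[\mathbf 1_{\mathcal E}\big((1-\epsilon_0)\nu(\mathcal P)-K\big)\big].\tag{3}$$

*Step 1: Items are nearly as effective as single tests.* Put $\ell=\lceil10L\rceil$ and $M=2e\ell r=O(L^3)$. Every item outside $a$ that lies in a fatal test is fatal.

Suppose that $\mathcal B\subseteq\mathcal P$ has $\nu(\mathcal B)\le2M$. We have $|\mathcal B|\le\nu(\mathcal B)L/\xi$, so the Bonferroni inequality and low overlap give
$$K\ge\nu(\mathcal B)-\frac{\hat p}{pL^6}|\mathcal B|^2\ge(1-O(1/L))\,\nu(\mathcal B)\ge(1-\epsilon_0)\nu(\mathcal B).$$
Hence the integrand in (3) is non-positive when $\nu(\mathcal P)\le M$.

When $\nu(\mathcal P)>M$, choose $\mathcal B$ with $M\le\nu(\mathcal B)\le2M$ to get $K\ge M/2$. The total intensity of fatal points,
$$J=sK+(1-s)(1-\epsilon_0)\nu(\mathcal P),$$
is then at least $M/2=e\ell r$. Therefore
$$\varphi'(s)\le p^{-2}\,\mathbb P[\mathcal E,\ J\ge e\ell r].\tag{4}$$

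*Step 2: The fatal intensity is rarely large.* Call a set $R$ of points of $\omega$ *critical* if $\omega\setminus R\in\mathcal E$ and each point of $R$ is fatal for $\omega\setminus R$. We claim that, for each $j$, every configuration has at most $r^j$ critical sets of size $j$.

The claim is clear for $j=0$. If a non-empty critical set exists, then $\omega$ covers some $X\in\mathcal F$, which we fix. Every critical $R$ must contain, for some $b\in X$, the whole non-empty set $R_b$ of points covering $b$. Then $R\setminus R_b$ is a smaller critical set of $\omega\setminus R_b$. There are at most $r$ choices of $b$, so the claim follows by induction.

The multivariate Mecke formula [18] identifies $\mathbb E[\mathbf 1_{\mathcal E}J^\ell]$ with the expected number of ordered critical sets of size $\ell$. It is therefore at most $\ell!\,r^\ell$. By Markov's inequality, the probability in (4) is at most $e^{-\ell}\le p^{10}$. Integrating (4) over $s$ completes the proof. ∎

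**Remark 1.** Comparing two sources of randomness through their pivotal probabilities follows the enhancement method of Aizenman and Grimmett [19]. The count in Step 2 is the usual branching bound for minimal hitting sets. Unlike the masking bound, Lemma 1 shows that *some* member of a family is covered with high probability, however much the members overlap one another.

### C. Private Tests Contain Many PD Items

For each item $i$, define
$$\tau_i=\sum_{b\ni i}\frac1{\nu_b},\qquad h_i=\sum_{b\ni i}\frac{H(\nu_b)}{\nu_b},\qquad u_i=\sum_{b\ni i}\frac{U(\nu_b)}{\nu_b},\qquad v_i=\sum_{b\ni i}\frac{V(\nu_b)}{\nu_b}.$$
Note that $\hat p\sum_i\tau_i=T$ and $u_i\le\tau_i$. If $\tau_i\le L/\xi$, then all tests of $i$ have load at least $\xi/L$, and at most $r=10L^2/\xi$ of them are small.

**Lemma 2.** *Fix $\xi,\epsilon\in(0,\frac14)$ and let $\gamma\le(1-4\epsilon)L$. In a low-overlap design, let $a$ be a small test. Let $\mathcal S\subseteq a$ satisfy $|\mathcal S|\ge p^{-1}L^{-4}$, with $\tau_j\le L/\xi$ and $v_j\le\gamma$ for all $j\in\mathcal S$.*

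*Choose $i\in\mathcal S$ uniformly, and condition on $a$ being private to $i$. Then, with probability $1-O(p^\epsilon)$, at least*
$$m=\lceil p^{-1}e^{-\gamma-3\epsilon L}\rceil$$
*other items of $\mathcal S$ are PD.*

*Proof.* A large test $b$ has no defective outside $a$ with probability at most $e^{-\nu_b/2}$. Using the bound on $\tau_j$, the sum of these probabilities over all $j\in\mathcal S$ and all large $b\ni j$ is $O(L^3p^4)$. We may therefore assume that all these tests are positive.

Let $X_j$ be the set of small tests other than $a$ that contain $j$, and let $\mathcal T=\bigcup_{j\in\mathcal S}X_j$. Then $\nu(\mathcal T)=O(L^4/p)$. Define $Y$ and $Y'$ as in Lemma 1, with $\epsilon_0=\epsilon\xi/4$. An item $j\in\mathcal S$ is PD if $X_j\subseteq Y\cup X_i$.

*Step 1: Independent outcomes.* Let $y_b'=1-e^{-(1-\epsilon_0)\nu_b}$. Since $e^z-1\ge z^2$ for $z\ge0$, differentiating in $\epsilon_0$ gives
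$$\log(1/y_b')\le\frac{V(\nu_b)}{\nu_b}+\frac{4\epsilon_0}{\nu_b}.$$
Thus $\prod_{b\in X_j}1/y_b'\le e^{\gamma+\epsilon L}$ for all $j\in\mathcal S$.

For $y\subseteq\mathcal T$, let $Z(y)$ count the items $j\in\mathcal S$ with $X_j\subseteq y$. The standard change of measure for strong converses gives
$$\mathbb P[Y'\cup X_i=y]=\frac1{|\mathcal S|}\sum_{j:\,X_j\subseteq y}\frac{\mathbb P[Y'=y]}{\prod_{b\in X_j}y_b'}\le\mathbb P[Y'=y]\,\frac{Z(y)e^{\gamma+\epsilon L}}{|\mathcal S|}.$$
Summing over $y$ with $Z(y)\le mL^2$, we obtain
$$\mathbb P[Z(Y'\cup X_i)\le mL^2]\le\frac{mL^2e^{\gamma+\epsilon L}}{|\mathcal S|}\le2L^6p^{2\epsilon}.$$

*Step 2: True outcomes.* Select each $j\in\mathcal S\setminus\{i\}$ independently with probability $1/(2m)$, and let $\mathcal F$ consist of the sets $X_j\setminus X_i$ for the selected $j$. By Step 1, $Y'$ contains no member of $\mathcal F$ with probability at most $2L^6p^{2\epsilon}+e^{-L^2/4}$. Applying Lemma 1 for each $i$ and each selection, the same holds for $Y$ up to an additional $p^8$.

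On the other hand, if fewer than $m$ items $j\ne i$ satisfy $X_j\subseteq Y\cup X_i$, then none of them is selected with probability at least $\frac12$. This event therefore has probability $O(p^\epsilon)$. ∎

### D. From PD Items to False Positives

Define $\sigma_i=\max\{v_i,\sqrt{u_iv_i/\beta}\}$.

**Lemma 3.** *Fix $\xi\in(0,\frac14)$. Every low-overlap design and decoder with $\mathrm{FPR}\le e^{-\beta L^2}$ satisfy*
$$np(1-\mathrm{FNR})\le\frac{p\sum_i\sigma_i}{(1-\xi)L}+\frac{\xi T}L+o\Big(np+\frac TL\Big).\tag{5}$$

*Proof.* Call $i$ *light* if $\sigma_i\le(1-\xi)L$ and $\tau_i\le L/\xi$. By Markov's inequality, the first two terms in (5) bound the expected number of defectives that are not light. It remains to show that few light defectives are declared defective.

Fix $\epsilon\le\xi/5$, sufficiently small in terms of $\xi$ and $\beta$. Call a light defective $i$ *doubtful* if:

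(a) all of its private tests are small;

(b) it has at most $\bar u_i=u_i+\epsilon L$ private tests;

(c) each of its private tests contains at least $p^{-1}e^{-v_i-4\epsilon L}$ other PD items.

*Step 1: Almost all light defectives are doubtful.* Given $i\in\mathcal K$, a test $b\ni i$ is private to $i$ with probability $e^{-\nu_b}/q$. Hence (a) fails with probability $O(L^2p^{10})$.

The number of small private tests has mean at most $u_i+o(1)$. By low overlap, the indicators for two tests have covariance $O(L^{-6})$. The variance is therefore $O(L)+r^2O(L^{-6})=O(L)$, and Chebyshev's inequality shows that (b) fails with probability $o(1)$.

For (c), divide the light items into $O(1)$ classes according to the interval $[(s-1)\epsilon L,s\epsilon L)$ containing $v_i$. For each small test $a$ and each class, let $\mathcal S$ be their intersection.

- If $|\mathcal S|<p^{-1}L^{-4}$, then $\mathcal S$ contains at most $L^{-4}$ defectives on average.
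- Otherwise, apply Lemma 2 with $\gamma=s\epsilon L$. The expected number of $i\in\mathcal S$ for which $a$ is private and violates (c) is at most $p|\mathcal S|\,O(p^\epsilon)=O(Lp^\epsilon)$.

Summing over tests and classes, the expected number of light defectives that are not doubtful is $o(np+T/L)$.

*Step 2: Doubtful items are rarely declared.* Let $i$ be doubtful under the defective set $\mathcal K$, with $u$ private tests. In each private test $b$, choose another PD item $j_b$, and set
$$\mathcal K'=(\mathcal K\setminus\{i\})\cup\{j_b: b\text{ private to }i\}.$$
The set $\mathcal K'$ gives the same outcomes as $\mathcal K$, and its prior probability satisfies $\mathbb P[\mathcal K']\ge p^u\,\mathbb P[\mathcal K]$. By (b) and (c), summing over all choices gives
$$\sum_{(j_b)}\mathbb P[\mathcal K']\ge e^{-(v_i+4\epsilon L)\bar u_i}\,\mathbb P[\mathcal K].$$

Next we bound how often a given $\mathcal K'$ arises. The list of pairs $(b,j_b)$ determines $\mathcal K$. It has at most $\bar u_i=O(L)$ entries. Each $b$ is one of at most $r$ small tests of $i$. Each $j_b$ lies in $\mathcal K'\cap b$, a set that consists only of chosen items and so has size at most $\bar u_i$. Thus $\mathcal K'$ arises at most $e^{O(L\log L)}$ times.

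The decoder behaves identically on $\mathcal K$ and $\mathcal K'$. Therefore
$$\mathbb P[i\text{ is doubtful},\ i\in\widehat{\mathcal K}]\le e^{(v_i+4\epsilon L)\bar u_i+O(L\log L)}\,\mathbb P[i\in\widehat{\mathcal K}\setminus\mathcal K].$$
If $\beta=\infty$, the right-hand side is zero. Otherwise, $u_iv_i\le(1-\xi)^2\beta L^2$ for light items, so the exponent is at most $(1-\xi)\beta L^2$ for small $\epsilon$ and $p$. Summing over $i$ gives at most $ne^{-\xi\beta L^2}=o(np)$. ∎

### E. Completing the Proofs

**The counting bound.** Let $x$ and $\hat x$ be the indicator vectors of $\mathcal K$ and $\widehat{\mathcal K}$. The items are independent, so
$$\sum_bH(\nu_b)\ge I(x;\hat x)\ge\sum_iI(x_i;\hat x_i).$$
By convexity in the channel, the last sum is at least $n$ times the mutual information of the averaged channel. That channel outputs $1$ with probability at most $2p$, and with probability at least $1-\delta$ on input $1$. Its mutual information is therefore at least $p((1-\delta)\log\frac1{2p}-\log2)$. Hence every design satisfies
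$$(1-\delta-o(1))npL\le\sum_bH(\nu_b)=\hat p\sum_ih_i.\tag{6}$$
For $\beta\le\frac12\log2$, we have $C(\beta)=\log2=\max H$. So (6) proves Theorem 1(i) for all designs in this range.

**Optimizing the loads.** The functions $H$, $U$ and $V$ are decreasing on $[1,\infty)$. They are concave on $(0,1]$, since, with $z=e^{-\nu}$,
$$H''=z\log\frac{1-z}z-\frac z{1-z},\qquad U''=(\nu-2)z,\qquad V''=\frac{\nu e^\nu-2(e^\nu-1)}{(e^\nu-1)^2}.$$
The function $\Phi$ is a multiple of the geometric mean of $U$ and $V$, so it is also concave on $(0,1]$.

For a tested item $i$, let $\nu(i)$ be the average of $\min\{\nu_b,1\}$ over its tests, with weights $1/(\nu_b\tau_i)$. Jensen's inequality gives
$$h_i\le\tau_iH(\nu(i)),\qquad \sqrt{u_iv_i/\beta}\le\tau_i\Phi(\nu(i)),\qquad v_i\le\tau_i\log^22.$$
We distinguish two cases.

- *$\beta>1/(2\log2)$.* The function $UV$ is maximized at a point of $[\log2,1]$, where $\Phi<\frac12<H$. Hence $C(\beta)=\max\{\log^22,\max\Phi\}$. It follows that $\hat p\sum_i\sigma_i\le TC(\beta)$.

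- *$\beta\le1/(2\log2)$.* Now $\Phi(\log2)\ge\log^22$. For each item with $\sigma_i=v_i$, redefine $\nu(i)=\log2$. Every tested item then satisfies $h_i\le\tau_iH(\nu(i))$ and $\sigma_i\le\tau_i\Phi(\nu(i))$. Let $\bar\nu$ be the average of $\nu(i)$ with weights $\hat p\tau_i/T$. By concavity,
$$\hat p\sum_ih_i\le TH(\bar\nu),\qquad \hat p\sum_i\sigma_i\le T\Phi(\bar\nu),$$
and $\min\{H(\bar\nu),\Phi(\bar\nu)\}\le C(\beta)$.

In both cases, (5) and (6) yield
$$(1-\delta-o(1))npL\le T\Big(\frac{C(\beta)}{1-\xi}+\xi+o(1)\Big).$$
Taking $\xi$ small proves Theorem 1(i). ∎

**Theorem 4, converse.** All loads are at most $\nu(1+o(1))$, and $V$ increases on $(0,\log2]$. With $\beta=\infty$, we therefore have $\sigma_i=v_i\le(V(\nu)+o(1))\tau_i$. The claim follows from (5) by letting $\xi\to0$. ∎

**Corollary 1.** Part (a) is Theorem 1 with $\beta=\infty$ and $\delta\to0$.

For (b), if DD identifies $i$ under $\mathcal K$, then it also identifies $i$ under every subset of $\mathcal K$ containing $i$. Take the i.i.d. prior with $p=(1-\epsilon)k/n$, for which the design has low overlap. Given that a fixed item is defective, there are at most $k$ defectives with probability $1-o(1)$. So DD also has $\mathrm{FNR}\to0$ under this prior. Theorem 1(i) holds for every $n$, and applying it with $\beta=\infty$ and then letting $\delta,\epsilon\to0$ gives the bound. ∎

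## V. Conclusion

We have obtained the following results on approximate recovery in the linear regime.

- For low-overlap designs at low prevalence, the optimal rate is $C(\beta)/\log2$. It falls from $1$ to $\log2$ as the permitted FPR falls from about $e^{-0.35L^2}$ to about $e^{-0.75L^2}$, and it stays at $\log 2$ down to zero FPR.
- For arbitrary designs, the minimum of $\mathrm{FPR}+\mathrm{FNR}$ is $F_p(T/n)$. Below rate $\log2$, doubly-regular designs asymptotically attain the whole optimal curve.
- Under a test-size constraint, large overlaps can strictly reduce the number of tests needed without false positives.

The main remaining question is whether large overlaps can also help when test sizes are unconstrained. It is also open whether the rates above $\log2$ in Theorem 1 can be attained with decoding time polynomial in $1/p$, since our decoder computes exact posteriors within each block.
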